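\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cone}{\mathcal C_\omega}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Transmission eigenfunctions at non-convex corners]{A short proof of the localization of interior transmission eigenfunctions at non-convex corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bl{\aa}sten and Pohjola showed that interior transmission eigenfunctions can blow up at a planar corner whose opening exceeds about $257^\circ$. We give a short proof which quotes no theory of corner singularities. It covers every non-convex angle and identifies the leading term as $r^{-\alpha}\cos(\alpha\theta)$. The key step is a one-line operator identity, which makes dual singular functions unnecessary.

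We also give a short proof that $H^1$ eigenfunctions vanish at a corner, convex or not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Let $D\subset\R^2$ be a bounded Lipschitz domain with refractive index $n\in L^\infty(D)$. A number $k\neq0$ is an interior transmission eigenvalue if there are $v,w\in L^2(D)$, not both zero, with
\begin{equation}\label{eq_ite}
\begin{cases}
(\Delta+k^2)v=0 & \text{in } D,\\
(\Delta+k^2n)w=0 & \text{in } D,\\
v-w\in H^2_0(D).
\end{cases}
\end{equation}
Such $v$ and $w$ are called interior transmission eigenfunctions (ITEFs). The problem comes from scattering theory, where an incident wave that does not scatter gives a solution of \eqref{eq_ite} with real $k$. See \cite{BPS14} and the survey \cite{CV26}.

Sufficiently regular ITEFs vanish at corners \cite{BL17,Bla18}. The computations in \cite{BLLW17} indicated, however, that ITEFs can be unbounded at a non-convex corner. This is known as localization. It was established by Bl{\aa}sten and Pohjola \cite[Theorem 1.1]{BP25} for openings $\omega\in(\omega_0,2\pi)$, where $\omega_0\approx4.49$ solves $\tan\omega_0=\omega_0$. For each such $\omega$ they obtain a corner domain, positive constants $k$ and $n\neq1$, and ITEFs with $v,w\sim C(\theta)r^{-\alpha}$ at the vertex, where $0<\alpha<1$ and $C\not\equiv0$. Theirs is the only proof we know of.

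\medskip
\noindent
Our purpose is to prove this theorem more simply. The argument gives the following stronger form, in which $\theta$ is measured from the bisector of the corner.

\begin{theorem}\label{thm_loc}
Let $\omega\in(\pi,2\pi)$ and let $D$ be any corner domain of opening $\omega$, as in \eqref{eq_D}. Put $\alpha=1-\lambda\in(0,1)$, where $\lambda$ is the unique root of
\[
\sin(\lambda\omega)+\lambda\sin\omega=0,\qquad 0<\lambda<\pi/\omega .
\]
Then there are constants $k>0$, $n>1$ and $\beta\in(0,\alpha)$, and a solution of \eqref{eq_ite}, such that
\[
v(r,\theta),\ w(r,\theta)\;=\;r^{-\alpha}\cos(\alpha\theta)+O(r^{-\beta})\qquad\text{as } r\to0,
\]
uniformly in $\theta$.
\end{theorem}

\noindent
The second result of Bl{\aa}sten and Pohjola \cite[Theorem 1.2]{BP25} is that $H^1$ ITEFs vanish at convex corners. This too has a short proof, which is independent of Theorem \ref{thm_loc} and does not need convexity.

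\begin{theorem}\label{thm_vanish}
Let $D$ be a corner domain of opening $\omega\in(0,2\pi)\setminus\{\pi\}$. Suppose that $k\neq0$, $n\in C^1(\overline D)$ and $n(0)\neq1$. If $v,w\in H^1(D)$ solve \eqref{eq_ite}, then the mean of $|v|+|w|$ over $\{x\in D:|x|<\eps\}$ tends to zero as $\eps\to0$.
\end{theorem}

\noindent
We now describe the proof of Theorem \ref{thm_loc} and what it owes to earlier work. The general plan is that of \cite{BP25}: produce ITEFs from a self-adjoint buckling problem, and use completeness to find an eigenfunction whose leading singular coefficient is not zero. In \cite{BP25} this requires a formula for the coefficient. The formula is derived from Grisvard's full corner expansion \cite{Gr85,Gr92}, by constructing a dual singular function and a corrector, and then evaluating boundary integrals over shrinking arcs for each kind of term in the expansion.

Our observation is that no formula is needed. It is enough that the coefficient is a non-zero continuous functional which vanishes on test functions. The identity \eqref{eq_key} below shows that no such functional can vanish on all the eigenfunctions. We also choose a different buckling problem, $\Delta^2\psi+\psi=-\tau\Delta\psi$, for which the wavenumbers are automatically real and distinct. This problem was studied in \cite{KLV93}, and its factorization into Helmholtz operators is used in \cite{DNT15}. Its lowest eigenvalue appears in connection with transmission eigenvalues in \cite{CD26}. The fourth order form of \eqref{eq_ite} goes back to \cite{RS91}.

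What remains is the leading term of $\Delta u$ for a clamped function $u$. This is classical \cite{Wi52,Ko67,Gr92}, but we prove it in full by Kondratiev's Mellin transform method. Working with $\Delta u$ instead of $u$ leaves only an explicit second order ODE to solve.

\medskip
\noindent
Section \ref{sec_pre} fixes the notation and locates the exponent $\lambda$. Section \ref{sec_sing} treats the leading singular term. Theorem \ref{thm_loc} is proved in section \ref{sec_loc} and Theorem \ref{thm_vanish} in section \ref{sec_vanish}. Section \ref{sec_open} mentions what is left open.

\section{Preliminaries}\label{sec_pre}

\noindent
Write $B_\rho=\{|x|<\rho\}$, $I=(-\omega/2,\omega/2)$ and $\cone=\{(r,\theta):r>0,\ \theta\in I\}$. A \emph{corner domain} is a bounded Lipschitz domain $D$ such that, for some $R>0$,
\begin{equation}\label{eq_D}
D\cap B_R=\cone\cap B_R,\qquad \p D\setminus\{0\}\text{ is smooth}.
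\end{equation}
We fix a real $\chi\in C_c^\infty(B_R)$ that equals $1$ near the origin.

The zero extension of a function in $H^2_0(D)$ lies in $H^2(\R^2)$, so it is bounded and continuous. Since test functions are dense in $H^2_0$, on any open set $\Omega$ we have
\begin{equation}\label{eq_orth}
\int_\Omega h\,\Delta u\,dx=0\qquad\text{if } u\in H^2_0(\Omega)\text{ and } h\in L^2(\Omega)\text{ is harmonic}.
\end{equation}

From here to the end of section \ref{sec_loc} we assume that $\omega\in(\pi,2\pi)$, and the function spaces on $D$ are real. We give $H^2_0(D)$ the equivalent inner product
\[
\langle u,\phi\rangle=\int_D(\Delta u\,\Delta\phi+u\phi)\,dx,
\]
and we set
\[
L=\Delta^2+1,\qquad X=\{u\in H^2_0(D):\Delta^2u\in L^2(D)\},\qquad \|u\|_X=\|Lu\|_{L^2(D)}.
\]
By the Riesz representation theorem, $L:X\to L^2(D)$ is bijective and $\|u\|_{H^2(D)}\le C\|u\|_X$. The only regularity theorem we quote is the standard one for the Dirichlet problem in the interior and at smooth boundary points \cite[Sections 6 and 9]{Ag65}:
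\begin{equation}\label{eq_reg}
\|u\|_{H^4(D\setminus\overline{B_\rho})}\le C_\rho\|u\|_X\qquad\text{for } u\in X,\ \rho>0.
\end{equation}

The singular exponent is determined by the entire functions
\begin{equation}\label{eq_d}
\begin{aligned}
d_+(z)&=\int_I\cos((z-1)t)\cos((z+1)t)\,dt=\frac12\Big(\sin\omega+\frac{\sin\omega z}{z}\Big),\\
d_-(z)&=\int_I\sin((z-1)t)\sin((z+1)t)\,dt=\frac12\Big(\sin\omega-\frac{\sin\omega z}{z}\Big).
\end{aligned}
\end{equation}
For $z=\sigma+iy$ we have $|\sin\omega z|^2=\sin^2\omega\sigma+\sinh^2\omega y$. In particular
\begin{equation}\label{eq_d_large}
|d_\pm(z)|\ge \frac{e^{\omega|y|}}{C|y|}\qquad\text{for } |\sigma|\le1\text{ and large } |y|.
\end{equation}

\begin{lemma}\label{lem_root}
The function $d_+$ has exactly one zero $\lambda$ in $(0,\pi/\omega)$, and it is simple. There is $\mu\in(\lambda,1)$ such that the strip $-\lambda<\Re z\le\mu$ contains no other zero of $d_+$ and no zero of $d_-$.
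\end{lemma}

\begin{proof}
On $(0,\pi/\omega)$ the function $S(\sigma)=\sin(\omega\sigma)/\sigma$ has negative derivative and falls from $\omega$ to $0$. Since $0<-\sin\omega<\omega$, this gives the first claim. It also gives $S(\sigma)>|\sin\omega|$ for $|\sigma|<\lambda$. As $|\sinh\omega y|>|y\sin\omega|$ for $y\neq0$, we get
\[
|\sin\omega z|^2=\sin^2\omega\sigma+\sinh^2\omega y>|z|^2\sin^2\omega
\qquad\text{if } |\sigma|\le\lambda,\ z\neq0,\pm\lambda .
\]
So $d_\pm\neq0$ at these points. Also $d_\pm(0)\neq0$ and $d_-(\lambda)=\sin\omega\neq0$. By \eqref{eq_d_large} there are only finitely many zeros with $|\sigma|\le1$, so any $\mu$ slightly larger than $\lambda$ will do.
\end{proof}

\noindent
We put $\alpha=1-\lambda$ and $\beta=1-\mu$, so that $0<\beta<\alpha<1$.

\section{The leading singular term}\label{sec_sing}

\noindent
In this section we define the singular coefficient $c(u)$ of a function $u\in X$, and check on an example that it is not always zero.

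\begin{proposition}\label{prop_asym}
There is a continuous linear functional $c:X\to\R$ such that every $u\in X$ satisfies
\begin{equation}\label{eq_asym}
\Delta u=c(u)\,r^{-\alpha}\cos(\alpha\theta)+O(r^{-\beta})\qquad\text{as } r\to0,
\end{equation}
uniformly in $\theta\in I$. In particular, $c$ vanishes on $C_c^\infty(D)$.
\end{proposition}

\begin{proof}
Let $g=\Delta(\chi u)$ and $f=\Delta g$, extended by zero to $\cone$. By \eqref{eq_reg}, both have $L^2$ norm at most $C\|u\|_X$, and $g$ is continuous in $\cone$. Consider the Mellin transforms
\[
G(z,\theta)=\int_0^\infty g(r,\theta)\,r^{-z}\,dr,\qquad
F(z,\theta)=\int_0^\infty f(r,\theta)\,r^{2-z}\,dr .
\]
By Cauchy--Schwarz they converge absolutely in $L^2(I)$, and are holomorphic, for $\Re z<0$ and $\Re z<2$ respectively. Moreover $\|F(z,\cdot)\|_{L^2(I)}\le C\|u\|_X$ for $|\Re z|\le1$.

For $\Re z<0$ we have
\begin{equation}\label{eq_ode}
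\p_\theta^2G+(z-1)^2G=F,\qquad \int_I G(z,\theta)\,e^{\pm i(z+1)\theta}\,d\theta=0 .
\end{equation}
Indeed, on the line $\Re z=\sigma$ the functions $G$ and $F$ are the Fourier transforms of $r^{1-\sigma}g$ and $r^{3-\sigma}f$ in the variable $\log r$, and the first equation is the transform of $(r\p_r)^2g+\p_\theta^2g=r^2f$. The second is \eqref{eq_orth} for $\chi u$ and the harmonic functions $r^{-z-1}e^{\pm i(z+1)\theta}\in L^2(\cone\cap B_R)$.

One solution of the ODE in \eqref{eq_ode} is
\[
P(z,\theta)=\frac1{2i(z-1)}\int_I e^{i(z-1)|\theta-t|}F(z,t)\,dt .
\]
Therefore
\begin{equation}\label{eq_G}
G(z,\theta)=P(z,\theta)-a_+(z)\cos((z-1)\theta)-a_-(z)\sin((z-1)\theta).
\end{equation}
Integrating this against $\cos((z+1)\theta)$ and $\sin((z+1)\theta)$, and using \eqref{eq_ode} and parity, we find
\[
a_+(z)=\frac{\int_I P(z,t)\cos((z+1)t)\,dt}{d_+(z)},\qquad
a_-(z)=\frac{\int_I P(z,t)\sin((z+1)t)\,dt}{d_-(z)} .
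\]
These formulas continue $G$ meromorphically to $\Re z<1$. By Lemma \ref{lem_root}, the only possible singularity in the strip $-\lambda/2\le\Re z\le\mu$ is a simple pole of $a_+$ at $\lambda$. Let $c(u)$ be the residue of $a_+$ there. It is linear in $u$, and $|c(u)|\le C\|F(\lambda,\cdot)\|_{L^2(I)}\le C\|u\|_X$.

Next let $z$ lie in this strip, with $y=\Im z$ large and positive. The exponential in $P$ has modulus $e^{-y|\theta-t|}$, so $|P|\le Cy^{-3/2}$ by Cauchy--Schwarz. The sines and cosines of $(z\pm1)t$ are bounded by $e^{y|t|}$, and $\int_Ie^{y|t|}dt\le2e^{\omega y/2}/y$. Hence \eqref{eq_d_large} gives $|a_\pm|\le Cy^{-3/2}e^{-\omega y/2}$, and \eqref{eq_G} gives
\[
|G(z,\theta)|\le C|y|^{-3/2}\qquad\text{uniformly in }\theta .
\]
The same bound holds for large negative $y$, because $g$ is real and so $G(\bar z,\theta)=\overline{G(z,\theta)}$.

This bound is integrable at infinity. We may thus invert the Fourier transform on the line $\Re z=-\lambda/2$, and then move the line to $\Re z=\mu$:
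\begin{align*}
g(r,\theta)&=\frac1{2\pi i}\int_{\Re z=-\lambda/2}G(z,\theta)\,r^{z-1}\,dz\\
&=c(u)\,r^{-\alpha}\cos(\alpha\theta)+\frac1{2\pi i}\int_{\Re z=\mu}G(z,\theta)\,r^{z-1}\,dz .
\end{align*}
The last integral is $O(r^{\mu-1})$ uniformly in $\theta$, and $g=\Delta u$ near the vertex. This proves \eqref{eq_asym}, which also shows that $c(u)$ is real.
\end{proof}

\begin{lemma}\label{lem_nonzero}
The functional $c$ is not identically zero.
\end{lemma}

\begin{proof}
The function
\[
\varphi(\theta)=\frac1{1+\lambda}\int_{-\omega/2}^\theta\sin\big((1+\lambda)(\theta-t)\big)\cos(\alpha t)\,dt
\]
solves $\varphi''+(1+\lambda)^2\varphi=\cos(\alpha\theta)$, and $\varphi=\varphi'=0$ at $-\omega/2$. On $I$ the function $\cos(\alpha t)$ is orthogonal to $\sin((1+\lambda)t)$ by parity, and to $\cos((1+\lambda)t)$ because $d_+(\lambda)=0$. So $\varphi=\varphi'=0$ at $\omega/2$ as well. Since $\lambda>0$, it follows that $u=\chi r^{1+\lambda}\varphi(\theta)$ lies in $H^2_0(D)$. Near the vertex $\Delta u=r^{-\alpha}\cos(\alpha\theta)$, which is harmonic. Hence $u\in X$ and $c(u)=1$.
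\end{proof}

\section{Localization at non-convex corners}\label{sec_loc}

\subsection{A buckling problem with real wavenumbers}
Consider the bounded operator
\[
K=-L^{-1}\Delta:H^2_0(D)\to X .
\]
For $u,\phi\in H^2_0(D)$ we have $\langle Ku,\phi\rangle=\int_D\nabla u\cdot\nabla\phi\,dx$. So as an operator on $H^2_0(D)$ it is self-adjoint and positive definite, and it is compact by Rellich's theorem. Thus $H^2_0(D)$ has an orthonormal basis $\{\psi_j\}$ with $\psi_j=\tau_jK\psi_j$ and $\tau_j>0$. In other words,
\begin{equation}\label{eq_buckling}
\psi_j\in X,\qquad (\Delta^2+\tau_j\Delta+1)\psi_j=0 .
\end{equation}

\begin{lemma}\label{lem_itef}
For each $j$ there is $k\in(0,1)$ such that
\[
v=(\Delta+k^{-2})\psi_j,\qquad w=(\Delta+k^2)\psi_j
\]
solve \eqref{eq_ite} with $n=k^{-4}>1$.
\end{lemma}

\begin{proof}
Testing \eqref{eq_buckling} with $\psi_j$ gives
\[
(\tau_j-2)\|\nabla\psi_j\|^2_{L^2(D)}=\|(\Delta+1)\psi_j\|^2_{L^2(D)} .
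\]
The right side is positive, since otherwise the Fourier transform of the zero extension of $\psi_j$ would vanish off the unit circle. Hence $\tau_j>2$, and $\tau_j=k^2+k^{-2}$ for some $k\in(0,1)$. Now \eqref{eq_buckling} reads $(\Delta+k^2)(\Delta+k^{-2})\psi_j=0$, which gives both equations in \eqref{eq_ite}. Finally $v-w=(k^{-2}-k^2)\psi_j\in H^2_0(D)$.
\end{proof}

\subsection{Existence of a singular ITEF}
The next lemma is the step that replaces the dual singular function of \cite{BP25}.

\begin{lemma}\label{lem_key}
A continuous linear functional $\ell$ on $X$ that vanishes on $C_c^\infty(D)$ and on every $\psi_j$ is zero.
\end{lemma}

\begin{proof}
The functional $\ell\circ K$ is continuous on $H^2_0(D)$ and vanishes on the basis $\{\psi_j\}$, so it is zero. For $\phi\in C_c^\infty(D)$ we have $\phi=L\phi-\Delta(\Delta\phi)$, that is,
\begin{equation}\label{eq_key}
L^{-1}\phi=\phi+K(\Delta\phi).
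\end{equation}
Hence $\ell(L^{-1}\phi)=0$. The functions $L^{-1}\phi$ are dense in $X$, because $C_c^\infty(D)$ is dense in $L^2(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_loc}]
By Proposition \ref{prop_asym} and Lemma \ref{lem_nonzero}, the functional $c$ is continuous, vanishes on $C_c^\infty(D)$, and is not zero. So Lemma \ref{lem_key} gives a $j$ with $c(\psi_j)\neq0$. Rescale $\psi_j$ so that $c(\psi_j)=1$, and take $k,n,v,w$ from Lemma \ref{lem_itef}. Since $\psi_j$ is bounded, \eqref{eq_asym} yields
\[
v,\ w=\Delta\psi_j+O(1)=r^{-\alpha}\cos(\alpha\theta)+O(r^{-\beta}).\qedhere
\]
\end{proof}

\begin{remark}
The number $\sigma=1-\pi/\omega$ lies in $(0,\pi/\omega)$, and $\sin(\omega\sigma)/\sigma=|\sin\omega|/\sigma>|\sin\omega|$. Hence $\sigma<\lambda$, which means that $\alpha\omega<\pi$. So $C(\theta)=\cos(\alpha\theta)$ is positive on $\overline I$, and $v,w\sim C(\theta)r^{-\alpha}$ holds in the strict sense that the quotients tend to $1$ uniformly in $\theta$.
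\end{remark}

\section{Vanishing of $H^1$ eigenfunctions near corners}\label{sec_vanish}

\noindent
As in \cite{Bla18}, we test against harmonic functions that concentrate at the vertex. Here they are rational functions, and the Poincar\'e inequality takes the place of H\"older continuity.

\begin{proof}[Proof of Theorem \ref{thm_vanish}]
Let $u=v-w$ and $g=\Delta u=k^2(n-1)w-k^2u$. Then $g\in H^1(D)$, and we extend it to a function in $H^1(\R^2)$. The function $u$ is continuous with $u(0)=0$, and $k^2(n(0)-1)\neq0$. It therefore suffices to show that the mean of $|g|$ over $B_\eps$ tends to zero.

Let $m_\rho$ be the mean of $g$ over $B_\rho$. Put $\delta(\rho)=\|\nabla g\|_{L^2(B_\rho)}$, which is bounded and tends to zero with $\rho$. By the Poincar\'e inequality, the mean of $|g-m_\rho|$ over $B_\rho$ is at most $C\delta(\rho)$. In particular $|m_\rho-m_{\rho/2}|\le C\delta(\rho)$, and so
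\begin{equation}\label{eq_poincare}
\frac1{|B_{2^j\eps}|}\int_{B_{2^j\eps}}|g-m_\eps|\,dx\le C(j+1)\,\delta(2^j\eps),\qquad j=0,1,2,\dots
\end{equation}
By the case $j=0$, it remains to prove that $m_\eps\to0$.

For $\eps<R/2$ the function $h_\eps=\eps(\eps+x_1+ix_2)^{-3}$ is harmonic in $D$, and by \eqref{eq_D} it satisfies $|h_\eps|\le C\eps(\eps+r)^{-3}$ there. Scaling and dominated convergence give
\[
\lim_{\eps\to0}\int_Dh_\eps\,dx=\int_I\int_0^\infty\frac{r\,dr\,d\theta}{(1+re^{i\theta})^3}
=\frac12\int_Ie^{-2i\theta}\,d\theta=\frac{\sin\omega}2\neq0 .
\]
On the other hand $\int_Dgh_\eps\,dx=0$ by \eqref{eq_orth}. Splitting $D$ along the circles $r=2^j\eps$ and using \eqref{eq_poincare}, we obtain
\[
\Big|m_\eps\int_Dh_\eps\,dx\Big|\le\int_D|g-m_\eps|\,|h_\eps|\,dx
\le C\sum_{j\ge0}2^{-j}(j+1)\,\delta(2^j\eps).
\]
The sum tends to zero by dominated convergence. Thus $m_\eps\to0$.
\end{proof}

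\section{Relation to scattering and open questions}\label{sec_open}

\noindent
Incident and total waves in the plane are locally bounded, so singular ITEFs cannot be restrictions of such waves. This was pointed out in \cite{BP25}, and Theorem \ref{thm_loc} provides examples at every non-convex angle.

As in \cite{BP25}, the constant $n$ is produced by the construction and is not prescribed. The argument does not decide whether a given index, constant or variable, has a singular ITEF. Nor does it say which of the $\psi_j$ are singular, for instance whether the one with the smallest $\tau_j$ always is.

\end{document}
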